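\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LCS}{\textsf{LCS}}
\newcommand{\CPM}{\textsf{CPM}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{%
\begin{minipage}{0.96\textwidth}\textsc{#1}\\
\textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{The Time--Space Complexity of Longest Common Substring\\
in Asymmetric Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest common substring (\LCS) problem in the asymmetric
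streaming setting, where a string $S$ of length $m$ is available for random
access and a string $T$ of length $n\ge m$ arrives as a stream. We determine
its time--space trade-off up to a logarithmic factor. Our main result is an
unconditional lower bound: with $b$ bits of memory, $\Omega(nm/b)$ time is
necessary even to decide whether the strings share a letter. The bound allows
randomisation and unlimited preprocessing of $S$ into the memory. It loses
only a factor $p$ if $T$ is read $p$ times, and it extends to several two-way
heads on $T$. To our knowledge, this is the first polynomial time lower bound
for a decision problem in asymmetric streaming. We match it with a
deterministic algorithm that uses $O(s)$ words and $O(nm/s)$ time for every
$s\le m/\log m$; a comparable trade-off was known for
$s=\tilde\Omega(\sqrt m)$. We also obtain nearly tight bounds for binary
strings and for approximately detecting long common substrings. Finally, we
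show that circular pattern matching requires $\Omega(nm/b^3)$ time in this
setting, although linear time and constant space suffice when both strings
are read-only.
\end{abstract}

\section{Introduction}

Finding a longest string that occurs in two given strings is one of the
oldest problems of string processing.

\defproblem{Longest Common Substring (\LCS)}
{A string $S$ of length $m$ and a string $T$ of length $n$.}
{The length $\LCS(S,T)$ of a longest string that occurs in both.}

Suffix trees solve it in linear time and space~\cite{Weiner,Farach}. With less
memory, the known algorithms are much slower. In the \emph{read-only} setting,
both strings can be accessed freely and only the working memory is counted.
Extending work of Starikovskaya and Vildh{\o}j~\cite{SV}, Kociumaka,
Starikovskaya, and Vildh{\o}j~\cite{KSV} achieved $O(n^2/s)$ time with $O(s)$
words for $m\le n$. Ben-Nun et al.~\cite{BGKK} achieved $\tO(n+n^2/(sL))$ time
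when the answer is $L$.\footnote{The notations $\tO$ and $\tilde\Omega$ hide
polylogarithmic factors. Logarithms are binary.} The lower bound
of~\cite{KSV}, which builds on~\cite{BSSV}, is below $n\sqrt{\log n}$.

In the \emph{asymmetric streaming} setting~\cite{AKO,SS}, $S$ is read-only
while $T$ is read once from left to right. Here Mai et al.~\cite{Mai} solved
\LCS{} in constant space and $\tO(n^2)$ time. Bathie, Charalampopoulos, and
Starikovskaya~\cite{BCS} used internal pattern matching to obtain $O(s)$ space
and $O((nm/s)\log\log\sigma)$ time, where $\sigma$ is the alphabet size and
$\sqrt m\log m(\log\log m)^3\le s=O(m/\log^2m)$. They proved the same bounds
for circular pattern matching.

There were reasons to hope for better. Collision finding beats the analogous
quadratic trade-off for element distinctness~\cite{BCM,LZ}. Moreover,
Charalampopoulos et al.~\cite{CEEGS} recently used function inversion to
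speed up a wide class of asymmetric streaming algorithms. In particular, after
polynomial-time preprocessing, they solve circular pattern matching in
$\tO(n)$ time and $\tO(\sqrt m)$ space. We prove that no polynomial
improvement of this kind is possible for \LCS.

\subsection{Our Main Contribution: A Quadratic Lower Bound}

Our lower bound applies to more than one pass. An algorithm may probe $S$
arbitrarily. It reads $T$ through $h$ \emph{heads}, which may jump to any
position, and its \emph{travel} is the total distance they cover. Asymmetric
streaming has $h=1$ and travel at most $n$, and $p$ passes have travel at most
$2pn$. Section~\ref{sec:prelim} defines the model formally.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds whenever
$h,p,b\ge1$ and $pb\le c\min(n,m)$. Consider a randomised algorithm with $b$
bits of memory, $h$ heads, and expected travel at most $pn$. Suppose that it
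distinguishes $\LCS(S,T)=0$ from $\LCS(S,T)=1$ with error probability at most
$2/5$ over an alphabet of size $2(n+m)$. Then, on some input, its expected
number of probes to $S$ is at least
\[
c\cdot\frac{nm}{hpb}.
\]
This holds even under the promise that neither string contains a letter twice.
\end{theorem}

For asymmetric streaming, the bound is attained up to the word size.

\begin{theorem}\label{thm:alg}
Let $n\ge m$ and $1\le s\le m/\log m$. There is a deterministic asymmetric
streaming algorithm that computes $\LCS(S,T)$ in $O(nm/s)$ time using $O(s)$
words.
\end{theorem}

Thus, for all $s$ up to a small constant times $m/\log n$, the optimal time
with $s$ words lies between $\Omega(nm/(s\log n))$ and $O(nm/s)$. In
particular, the \LCS{} algorithms of~\cite{Mai,BCS} are optimal up to
polylogarithmic factors, and near-linear time requires $\tilde\Omega(m)$
space. The lower bound also holds for every multiplicative approximation of
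the longest common substring or subsequence.

We do not obtain a superlinear bound for arbitrary read-only algorithms, whose
travel can be very large. In fact, the quadratic bound fails without a
restriction on access to $T$. For $n=m$, the promise problem of
Theorem~\ref{thm:main} is an instance of element distinctness, so it can be
solved in $\tO(n^{3/2}/\sqrt s)$ time in the read-only setting~\cite{BCM,LZ}.

\medskip\noindent\textbf{Technical overview.}
A streaming lower bound usually gives $S$ to one player and $T$ to the other.
This fails here, since whoever processes $T$ must also probe $S$. Instead, we
embed a set disjointness instance of size only $N=\Theta(pb)$. Alice's set
occupies one random block of $T$, and Bob's set occupies $N$ random positions
of $S$. All other letters are public. Alice runs the algorithm while a head is
near her block, and Bob runs it the rest of the time. If the algorithm is too
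fast, then Alice probes only a small fraction of $S$. When the sets are
disjoint, a random renaming of the letters makes the input independent of
Bob's positions. Hence Alice sees only a small fraction of these positions,
however much the algorithm has learned about $S$. The memory states exchanged
and the few positions seen then describe a short proof of disjointness, which
contradicts Razborov's corruption lemma~\cite{Razborov}. Recording the
positions as an unordered set avoids the loss of a logarithmic factor.

Exchanging memory states at block boundaries is the classical
crossing-sequence method. It gives polynomial trade-offs when the \emph{whole}
input is accessed sequentially; see Cobham~\cite{Cobham}, D\'uri\v{s} and
Galil~\cite{DG}, and, for set disjointness on two streams,
Schweikardt~\cite{Schweikardt}. Simulating probes by communication is also
standard; see, e.g.,~\cite{BBM}. With random access, polynomial trade-offs are
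known for comparison-based algorithms~\cite{Yao} and for problems with long
outputs~\cite{BC}. In asymmetric streaming, the closest results are those
of~\cite{CEEGS}. They prove time lower bounds for outputting a relative
Lempel--Ziv factorisation and for maintaining random access to a suffix of the
stream. Theorem~\ref{thm:main} concerns a single output bit, produced at the
very end, and puts no restriction on how $S$ is accessed.

\subsection{Further Results}

\noindent\textbf{Two-way tapes.}
If $T$ lies on a tape, then travel is bounded by time. For $n=m$ and $O(1)$
heads, time $t$ and space $b$ must then satisfy $t^2b=\Omega(n^3)$
(\textbf{Corollary~\ref{cor:tape}}). This is the trade-off of D\'uri\v{s} and
Galil~\cite{DG}, here for a natural problem and for randomised algorithms with
random access to half of the input.

\medskip\noindent\textbf{Binary strings and long common substrings.}
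The hardness is not due to the large alphabet or to the short answer. For
binary strings, exact \LCS{} requires $\tilde\Omega(nm/b)$ time. Approximating
it within a factor $2-\varepsilon$ requires $\tilde\Omega(nm/(bL))$ time when
the answer is promised to be $\Theta(L)$, for $L$ at least a large multiple of
$\log n$ (\textbf{Theorem~\ref{thm:binary}}). Fingerprints match the latter
bound (\textbf{Proposition~\ref{prop:gap}}).

\medskip\noindent\textbf{Circular pattern matching.}
We consider the decision version of this problem.

\defproblem{Circular Pattern Matching (\CPM)}
{A read-only pattern $P$ of length $m$ and a text $T$ of length $n$.}
{Whether some rotation of $P$ occurs in $T$.}

If $T$ is also read-only, then \CPM{} can be solved online in $O(n)$ time and
$O(1)$ words~\cite{BCS}. We show that if $T$ is a stream, then
$\Omega(nm/b^3)$ time is necessary (\textbf{Theorem~\ref{thm:cpm}}). With
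polylogarithmic space, losing access to the past of the text therefore raises
the complexity from $O(n)$ to $\tilde\Theta(nm)$. A bound of the same form was
proved in~\cite{CEEGS} for their suffix random access data structure. It does
not imply ours, as an algorithm for \CPM{} need not maintain that structure.
For polynomial space, a gap remains between our bound for \CPM{} and the known
algorithms.

\section{Preliminaries}\label{sec:prelim}

We write $[i\dd j]=\{i,\dots,j\}$ and $[N]=[1\dd N]$. A \emph{fragment} of a
string $X$ is denoted by $X[i\dd j]$, and a round bracket excludes the
corresponding endpoint. A \emph{rotation} of $X$ is a string $VU$ such that
$X=UV$. Our algorithms run on a word RAM with $\Theta(\log n)$-bit words, and
each letter fits in $O(1)$ words.

\begin{fact}[\cite{GS}]\label{fact:pm}
The occurrences of a read-only string $X$ in a read-only string $Y$ can be
listed from left to right in $O(|X|+|Y|)$ time and $O(1)$ words.
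\end{fact}

\begin{fact}[\cite{ML}]\label{fact:z}
The lengths of the longest common prefixes of $X$ with all suffixes of $Y$ can
be computed in $O(|X|+|Y|)$ time and space.
\end{fact}

\begin{fact}[\cite{HMP}]\label{fact:dict}
A dictionary on $k$ keys with constant lookup time can be built
deterministically in $O(k\log k)$ time and $O(k)$ words.
\end{fact}

\paragraph{The model for lower bounds.}
A deterministic \emph{program} with space $b$ and $h$ heads has at most $2^b$
states. Each state specifies the positions of the heads, in $[0\dd n]$. A
final state carries an answer. Any other state probes at most one letter,
which is either a specified letter of $S$ or the letter of $T$ under a
specified head. The state and this letter determine the next state. The
initial state is an \emph{arbitrary function of $S$} and has all heads at
position~$0$. The program must halt on every input. The travel of a run is
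the sum, over all transitions and all heads, of the distances moved.

A randomised program is a distribution over deterministic ones, so it stores
its random bits for free. Error probabilities and expected costs are bounded
on every input. A RAM algorithm with $s$ words yields a program with
$b=O(s\log n)$, and its running time is at least its number of probes.

\paragraph{Set disjointness.}
Let $N\equiv3\pmod4$, and consider pairs $(A,B)$ of subsets of $[N]$ with
$|A|=|B|=(N+1)/4$. Let $\mu_0$ be uniform on the pairs with
$A\cap B=\emptyset$, and let $\mu_1$ be uniform on those with $|A\cap B|=1$. A
\emph{rectangle} is a set of pairs of the form $\mathcal A\times\mathcal B$.

\begin{fact}[Corruption lemma~\cite{Razborov}]\label{fact:raz}
There are constants $\alpha,\delta\in(0,1)$ such that, for all sufficiently
large $N\equiv3\pmod4$, every rectangle $R$ satisfies
$\mu_1(R)\ge\alpha\,\mu_0(R)-2^{-\delta N}$.
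\end{fact}

\paragraph{Information.}
We write $H$ for the binary entropy function and $I$ for mutual information in
bits. If $Y$ takes at most $2^b$ values, then
$\sum_iI(X_i;Y\mid Z,X_{i+1},\dots,X_k)\le b$ by the chain rule. If the $X_i$
are independent given $Z$, then also $\sum_iI(X_i;Y\mid Z)\le b$.

\begin{fact}[Pinsker's inequality]\label{fact:pinsker}
Let $X$ be independent of $Z$, and let $X'$ be a copy of $X$ independent of
$(Y,Z)$. The total variation distance between $(X,Y,Z)$ and $(X',Y,Z)$ is at
most $\sqrt{I(X;Y\mid Z)/2}$.
\end{fact}

\section{Lower Bound for \LCS}\label{sec:lb}

Fix a program as in Theorem~\ref{thm:main}, and suppose that its expected
number of probes to $S$ is at most $Q$ on every input. We may assume that its
error probability is at most $\alpha/8$. Indeed, we can run a constant number
of independent copies one after another and take the majority. We store all
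their initial states at the start, and return the heads to position $0$
between copies. This multiplies $p$, $b$, and $Q$ by constants.

Choose a constant $\gamma\in(0,1/2)$ with $H(\gamma)+\gamma\le\delta/4$. Let
$N$ be the least integer with $N\ge Kpb$ and $N\equiv3\pmod4$. Here
$K\ge768/\delta$ is a constant, large enough that Fact~\ref{fact:raz} applies
and $2^{-\delta N/2}\le\alpha/8$. If $c$ is small enough, then $N\le m$ and
$3N\le n$.

Cut a prefix of $T$ into $G=\lfloor n/(3N)\rfloor\ge n/(6N)$ \emph{blocks} of
length $3N$. The middle third of a block is its \emph{core}, and the other two
thirds are its \emph{margins}.

\paragraph{Dividing a run between two players.}
Fix a run and a block $g\in[G]$. We assign each step of the run to Alice or to
Bob. Bob is in control initially. Alice takes over at the first state in which
some head is in the core of block $g$. Bob takes over again at the first later
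state in which all heads are outside block $g$, and so on. A \emph{turn} is a
maximal sequence of consecutive states assigned to the same player. Observe
that Bob never probes the core, and that each of Alice's states has a head in
block $g$.

Let $a_g$ be the number of Alice's turns, and let $J_g\subseteq[m]$ be the set
of positions of $S$ probed during them.

\begin{lemma}\label{lem:charge}
A run with travel $\Lambda$ and $q$ probes to $S$ satisfies
$\sum_ga_g\le\Lambda/N$ and $\sum_g|J_g|\le hq$.
\end{lemma}
\begin{proof}
View a jump of length $d$ as $d$ unit moves. Each turn of Bob starts with all
heads outside block $g$. If a turn of Alice follows, it starts with some head
in the core. In between, that head crosses a margin, and so it makes at least
$N$ unit moves with both endpoints in block $g$. These moves are distinct for
distinct turns and for distinct blocks, which gives the first inequality. For
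the second, note that a state has heads in at most $h$ blocks. Each probe
therefore contributes to at most $h$ of the sets $J_g$.
\end{proof}

\paragraph{The embedding.}
Let $\omega$ consist of the following independent random choices:
\begin{itemize}
\item a deterministic program, drawn from the given distribution;
\item a uniformly random block $g\in[G]$;
\item a uniformly random sequence $j_1,\dots,j_N$ of distinct positions of $S$;
\item a uniformly random sequence of $n+m+N$ distinct letters.
\end{itemize}
Name the first $3N$ of these letters $u_k,v_k,z_k$, for $k\in[N]$. Use the
remaining letters, in order, to fill the $m-N$ positions of $S$ other than the
$j_k$, and the $n-N$ positions of $T$ outside the core of block $g$. Given
$A,B\subseteq[N]$, complete the strings to $T_A$ and $S_B$ by setting
\[
\text{$k$-th letter of the core}=
\begin{cases}u_k&\text{if }k\in A,\\ v_k&\text{otherwise,}\end{cases}
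\qquad
S_B[j_k]=
\begin{cases}u_k&\text{if }k\in B,\\ z_k&\text{otherwise.}\end{cases}
\]
Neither string contains a letter twice, and they share exactly $|A\cap B|$
letters.

The \emph{record} of $(A,B)$ describes the run on $(S_B,T_A)$, divided into
turns with respect to block $g$. It consists of:
\begin{enumerate}
\item the sequence of the first states of all turns except Bob's first turn;
\item the set $D=\{k\in[N]:j_k\in J_g\}$ and the set $B\cap D$;
\item the answer.
\end{enumerate}
The record is \emph{short} if $a_g\le48p$ and $|D|\le\gamma N$.

\begin{lemma}\label{lem:rect}
For fixed $\omega$, the pairs $(A,B)$ with a given record form a rectangle. At
most $2^{\delta N/2}$ short records have the answer $0$.
\end{lemma}
\begin{proof}
Fix a record. Say that $B$ is \emph{consistent} if $B\cap D$ is as recorded
and each of Bob's turns ends as recorded. The latter means that the turn leads
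to the next recorded state or, if there is none, halts with the recorded
answer. His first turn starts from the initial state for $S_B$, and the others
start from the recorded states. This condition does not involve $A$, because
Bob never probes the core.

Next, simulate Alice's turns from their recorded first states, using $T_A$.
Answer a probe to $j_k$ with $k\in D$ according to the recorded set $B\cap D$.
Say that $A$ is \emph{consistent} if no $j_k$ with $k\notin D$ is probed, every
$j_k$ with $k\in D$ is probed, and each turn ends as recorded. This condition
does not involve $B$.

If $(A,B)$ has the given record, then both sets are consistent. Conversely, if
both are consistent, then induction on the turns shows that the run on
$(S_B,T_A)$ coincides with the two simulations. It therefore has the given
record, and the first statement follows.

A short record lists at most $96p$ states, which can be chosen in at most
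$(2^b+1)^{96p}\le2^{192pb}\le2^{\delta N/4}$ ways. The pair $(D,B\cap D)$ can
be chosen in at most $2^{H(\gamma)N}2^{\gamma N}\le2^{\delta N/4}$ ways.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $Q\le\gamma nm/(48hN)$. For all disjoint $A,B\subseteq[N]$, the
record of $(A,B)$ is short with probability at least $3/4$ over $\omega$.
\end{lemma}
\begin{proof}
Condition on the program, on $g$, and on $j_1,\dots,j_N$. Since $A$ and $B$
are disjoint, $S_BT_A$ lists the random letters at $n+m$ distinct, fixed
indices. It is thus a uniformly random string of $n+m$ distinct letters, and
this distribution does not depend on the conditioning. Consequently, the
program, the input, the block $g$, and the sequence $(j_k)$ are mutually
independent. The run depends only on the first two.

Lemma~\ref{lem:charge} now gives
\[
\E[a_g]\le\frac{pn}{NG}\le6p,
\qquad
\E|D|=\frac Nm\,\E|J_g|\le\frac Nm\cdot\frac{hQ}{G}
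\le\frac{6hN^2Q}{nm}\le\frac{\gamma N}{8}.
\]
By Markov's inequality, each of the two conditions of being short fails with
probability at most $1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Q\le\gamma nm/(48hN)$. Let $F_\omega$ be the set of pairs $(A,B)$
whose record is short and has the answer $0$. By Lemma~\ref{lem:short} and the
error bound,
\[
\E_\omega[\mu_0(F_\omega)]\ge\frac34-\frac\alpha8\ge\frac12,
\qquad
\E_\omega[\mu_1(F_\omega)]\le\frac\alpha8.
\]
By Lemma~\ref{lem:rect}, $F_\omega$ is a disjoint union of at most
$2^{\delta N/2}$ rectangles. Summing Fact~\ref{fact:raz} over them gives
$\mu_1(F_\omega)\ge\alpha\,\mu_0(F_\omega)-2^{-\delta N/2}$. Taking
expectations, we get $\alpha/8\ge\alpha/2-\alpha/8$, a contradiction. Hence
$Q>\gamma nm/(48hN)$, and the theorem follows from $N=O(pb)$.
\end{proof}

\begin{corollary}\label{cor:tape}
Let $n=m$. Consider a bounded-error algorithm for \LCS{} with $b$ bits of
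memory, random access to $S$, and $h$ heads on $T$. Suppose that each step
moves at most one head, by one position. If the expected running time is at
most $t$, where $t\ge n$, then $h\,t^2b=\Omega(n^3)$.
\end{corollary}
\begin{proof}
The expected travel is at most $pn$ for $p=t/n$. If $pb\le cn$, then
Theorem~\ref{thm:main} gives $t\ge cn^3/(htb)$. Otherwise $tb>cn^2$, and so
$t^2b>cn^3$.
\end{proof}

\subsection{A Matching Algorithm}

We read $T$ in pieces of length $s$ and scan $S$ an amortised constant number
of times per piece. As in~\cite{BCS,CEEGS}, the relevant part of the past is
represented by a fragment of $S$. The first subroutine below is essentially
the sliding-window step of~\cite{BCS}. The second replaces their internal
pattern matching queries, whose space usage caused the restriction
$s=\tilde\Omega(\sqrt m)$.

\begin{lemma}\label{lem:shortstr}
Let $s\le m/\log m$ and $|X|\le3s$. In $O(m)$ time and $O(s)$ words, we can
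compute $\LCS(S,X)$ and locate in $S$ the longest suffix of $X$ that occurs
there.
\end{lemma}
\begin{proof}
Using Fact~\ref{fact:dict}, rename the letters of $X$ injectively into $[3s]$,
and map every other letter to $3s+1$. Building the dictionary takes
$O(s\log s)\subseteq O(m)$ time. Cover $S$ by $O(m/s)$ fragments of length at
most $6s$, so that each fragment of length at most $3s$ lies within one of
them. For each in turn, build the suffix tree of the renamed fragment together
with the renamed $X$, in $O(s)$ time~\cite{Farach}. One traversal of the tree
gives both answers for this fragment, and we keep the best ones.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $V,C,W$ be read-only strings with $|V|,|W|\le s\le m$ and $1\le|C|\le m$.
In $O(m)$ time and $O(s)$ words, we can generate, for each occurrence
$S[i\dd j]$ of $C$, the length $x$ of the longest common suffix of $V$ and
$S[1\dd i)$ and the length $y$ of the longest common prefix of $W$ and
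$S(j\dd m]$.
\end{lemma}
\begin{proof}
List the occurrences using Fact~\ref{fact:pm}. Divide $[m]$ into ranges of at
most $s$ consecutive values of $i$. Within a range, the values $x$ depend on
one fragment of $S$ of length at most $2s$, and the values $y$ depend on
another. When the listing enters a range, we compute all these values in
$O(s)$ time by Fact~\ref{fact:z}, applied to reversed strings for $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $T'$ be the prefix of $T$ processed so far. We maintain
$\beta=\LCS(S,T')$ and the longest suffix $U$ of $T'$ that occurs in $S$,
stored as the endpoints of an occurrence. Note that $\beta\ge|U|$. We read and
store the next piece $W$, with $|W|\le s$. By the maximality of $U$, every
fragment of $T'W$ that ends in $W$ and occurs in $S$ lies within $UW$.

\emph{Step 1: updating $\beta$.}
If $|U|\le2s$, we apply Lemma~\ref{lem:shortstr} to $UW$. Otherwise, we write
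$U=VC$ with $|V|=s$ and apply Lemma~\ref{lem:extend}. Each value $x+|C|+y$ is
the length of a common substring, and we update $\beta$ with the largest one.
To see that this suffices, consider a common substring that ends in $W$ and is
longer than the old $\beta$. It has at most $s$ letters in $W$ and more than
$|U|$ letters in total. Hence it contains the suffix $C$ of $U$, and its length
is at most one of the generated values.

\emph{Step 2: updating $U$.}
We seek the longest suffix of $UW$ that occurs in $S$. While $|U|>2s$, we write
$U=VC$ with $|V|=s$ and apply Lemma~\ref{lem:extend}. If some occurrence has
$y=|W|$, then the one with the largest $x$ among those gives the sought suffix,
and we stop. Otherwise $CW$ does not occur in $S$, so we replace $U$ by $C$ and
repeat. If $|U|$ drops to $2s$ or less, we finish by applying
Lemma~\ref{lem:shortstr} to $UW$.

Each replacement shortens $U$ by $s$, while each piece lengthens it by at most
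$s$. There are thus at most $\lceil n/s\rceil$ replacements. In total we make
$O(n/s)$ calls to the two lemmas, each taking $O(m)$ time.
\end{proof}

\section{Binary Strings and Long Common Substrings}

We now encode letters by binary codewords separated by long runs of zeros.
Padding alone would lose a factor quadratic in the length of the runs. We
recover one of these factors by placing each codeword of $S$ at a random
offset, so that the algorithm has to search for it.

\begin{theorem}\label{thm:binary}
There is a constant $c'>0$ such that the following holds. Let $n\ge m$, let
$w=\lceil\log n\rceil+2$, and let $\lambda\ge4w$ be a multiple of $w$. Suppose
that $h,p\ge1$, $b\ge h\log n$, and $hpb\lambda\log n\le c'm$. Consider a
randomised algorithm for binary strings of lengths at most $m$ and $n$, with
$b$ bits of memory, $h$ heads, and expected travel at most $pn$. If it
distinguishes $\LCS\le\lambda+4w$ from $\LCS\ge2\lambda+w$ with error
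probability at most $1/3$, then on some input its expected number of probes to
the first string is
\[
\Omega\!\left(\frac{nm}{hpb\,\lambda\log^2n}\right).
\]
This holds even under the promise that $\lambda\le\LCS\le 5\lambda$.
\end{theorem}

Taking $\lambda=4w$ gives $\Omega(nm/(b\log^3n))$ for exact \LCS{} on binary
strings in asymmetric streaming. For $\lambda$ a large multiple of $w$, the
ratio of the two thresholds approaches~$2$.

\begin{proof}
Let $\kappa=\lambda/w$, $n'=\lfloor n/(3\lambda)\rfloor$, and
$m'=\lfloor m/(3\lambda)\rfloor$. Let $S$ and $T$, of lengths $m'$ and $n'$, be
an instance of the promise problem in Theorem~\ref{thm:main}. Its alphabet has
size at most $n$. Hence we can give each letter $a$ a distinct codeword
$E(a)\in\{0,1\}^w$ that begins and ends with $1$. Draw independent uniform
offsets $o_1,\dots,o_{m'}\in[0\dd\kappa-1]$ and define the concatenations
\[
\hat T=\Big(\prod_{i=1}^{n'}0^\lambda E(T[i])\Big)0^\lambda,
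\qquad
\hat S=\Big(\prod_{j=1}^{m'}0^{\lambda}\,0^{o_jw}E(S[j])\,
0^{(\kappa-1-o_j)w}\Big)0^\lambda .
\]
Their lengths are at most $n$ and $m$. The $j$-th codeword of $\hat S$
occupies one of $\kappa$ disjoint \emph{slots} of length $w$.

If $S$ and $T$ share a letter $a$, then $0^\lambda E(a)0^\lambda$ is a common
substring of $\hat S$ and $\hat T$. Suppose that they share no letter, and let
$Z$ be a common substring. If $Z$ contains a $1$ with at least $2w-1$ letters
on each side, then $Z$ contains $0^wE(a)0^w$ for some letter $a$ of $T$. In
$\hat S$, a $1$ preceded by $w$ zeros starts a codeword, so $a$ occurs in $S$,
a contradiction. Hence, apart from at most $2w$ letters at each end, $Z$
consists of zeros. As $\hat T$ has no run of more than $\lambda$ zeros, we get
$|Z|\le\lambda+4w$. The promise in the statement also holds. Both strings
contain $0^\lambda$. Moreover, every fragment of $\hat T$ of length $5\lambda$
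contains two codewords with $w$ zeros on each side, whereas $S$ and $T$ share
at most one letter and $T$ has no repeated letters.

Let $\hat Q$ bound the expected number of probes of the given algorithm. We
construct a program for $(S,T)$ that simulates it on $(\hat S,\hat T)$, with
the offsets as part of its randomness. Probes outside codewords are answered
with $0$. When a simulated head probes the codeword of $T[i]$, we move the
corresponding real head to $i$ and probe there. Codewords $i$ and $i'$ are at
distance at least $\lambda|i-i'|$, and codeword $i$ is at distance at least
$\lambda i$ from position $0$. The expected travel is therefore at most
$pn/\lambda\le6pn'$.

Divide the simulation into \emph{phases} of $\kappa b$ probes to $\hat S$.
Within a phase, we cache the letters of $S$ whose codewords have been probed,
so that each is read once. If more than $14b$ letters are needed in one phase,
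we abort with an arbitrary answer.

\begin{claim}
For each deterministic program and each input $(S,T)$, the simulation aborts
with probability at most $2^{-11b}$ over the offsets.
\end{claim}
\begin{proof}
We use the union-bound argument of Borodin and Cook~\cite{BC}. Fix a state,
and consider the first $\kappa b$ probes to $\hat S$ made from that state.
Whenever a slot is probed, reveal whether it holds the codeword. Given this
history, a codeword not yet found is uniformly distributed over its unprobed
slots. If fewer than $\kappa/2$ of its slots have been probed, the next probe
finds it with probability at most $2/\kappa$. The number of codewords found by
such probes is dominated by a binomial variable with mean $2b$. It reaches
$12b$ with probability at most $(e/6)^{12b}\le2^{-12b}$. Every other codeword
found has had at least $\kappa/2$ of its slots probed, so there are at most
$2b$ of those. A union bound over the $2^b$ states covers all phases at once.
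\end{proof}

The resulting program has error probability at most $1/3+2^{-11b}\le2/5$. Its
state consists of the simulated state, the cache, a phase counter, and the
real head positions, for a total of $O(b\log n)$ bits. It makes at most
$14\hat Q/\kappa+14b$ probes to $S$ in expectation. For small $c'$,
Theorem~\ref{thm:main} applies and yields
\[
14\hat Q/\kappa+14b=\Omega\!\left(\frac{n'm'}{hpb\log n}\right).
\]
We have $hpb\log n\le6c'm'$ and $b\le6c'n'$. Hence, for small $c'$, the term
$14b$ is at most half of the right-hand side. The theorem follows by
substituting the values of $\kappa$, $n'$, and $m'$.
\end{proof}

A standard use of fingerprints shows that the dependence on $\lambda$ is
optimal.

\begin{proposition}\label{prop:gap}
Fix $\varepsilon\in(0,1)$, and let $1\le L\le m\le n$ and $s\ge1$. An
asymmetric streaming algorithm can distinguish $\LCS(S,T)\le(1-\varepsilon)L$
from $\LCS(S,T)\ge L$, with high probability, in $O(s)$ words and
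$O(n+nm/(sL))$ expected time.
\end{proposition}
\begin{proof}
Let $\ell=\lfloor(1-\varepsilon)L\rfloor+1$ and $d=L-\ell+1\ge\varepsilon L$.
Every length-$L$ fragment of $T$ contains a length-$\ell$ fragment that starts
at a multiple of $d$. There are $O(n/L)$ fragments of the latter kind, and each
position lies in $O(1)$ of them. We compute their Karp--Rabin
fingerprints~\cite{KR} as $T$ arrives and collect them in a hash table. After
every $s$ fingerprints, and at the end, we look up the fingerprints of all
length-$\ell$ fragments of $S$ in $O(m)$ time and empty the table. We accept
if some lookup succeeds.
\end{proof}

\section{\CPM{} in the Asymmetric Streaming Setting}

A rotation of $P$ occurs in $T$ exactly when $\LCS(PP,T)\ge m$. Hence
Theorem~\ref{thm:alg} solves \CPM{} in $O(nm/s)$ time and $O(s)$ words. We show
that this is nearly optimal when the space is subpolynomial. In this section,
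$P$ plays the role of $S$, and a program reads $T[1],\dots,T[n]$ in this order,
once each, before it answers.

The proof starts from the augmented index problem, which was used
in~\cite{BCS} for the case without access to $P$. We hide the relevant part of
$P$ among many candidates. We then remove the algorithm's prior knowledge of
it by a round-elimination step in the style of~\cite{MNSW}.

\begin{theorem}\label{thm:cpm}
There is a constant $c''>0$ such that the following holds for $n\ge2m$ and
$1\le b^2\le c''m$. Every asymmetric streaming algorithm with $b$ bits of
memory that solves \CPM{} over a four-letter alphabet with error probability at
most $1/3$ makes $\Omega(nm/b^3)$ expected probes to $P$ on some input.
\end{theorem}
\begin{proof}
Let $Q$ bound the expected number of probes. Put $K=576$, $\ell=Kb$,
$M=\lfloor(m-1)/\ell\rfloor$, and $G=\lfloor(n-m)/(\ell+1)\rfloor$. For small
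$c''$, we have $M\ge\ell$ and $G\ge1$. Let $P$ consist of $m-1$ random bits
followed by $\$$, and cut its first $M\ell$ letters into $M$ blocks of length
$\ell$. Let $W_1,\dots,W_G$ be independent uniform strings in $\{0,1\}^\ell$.
The \emph{reference text} is $\#W_1\#W_2\cdots\#W_G$, padded with $\#$ to
length $n$.

\emph{The real experiment.}
Choose $g\in[G]$ and $t,e\in[\ell]$ uniformly. Choose $\ell$ distinct block
locations of $P$ uniformly, and call the blocks $B_1,\dots,B_\ell$ at these
locations \emph{hidden}. Let $W\in\{0,1\}^\ell$ agree with $B_t$ on
$(e\dd\ell]$, with fresh random bits elsewhere. Let $C$ consist of the
$m-(\ell-e+1)$ letters that cyclically follow $B_t$ in $P$. The text is
\[
T=\#W_1\cdots\#W_{g-1}\#\,W\,C,
\]
padded with $\#$ to length $n$.

A rotation of $P$ occurs in $T$ if and only if $W[e]=B_t[e]$. Indeed, if these
bits are equal, then $W[e\dd\ell]\,C$ is a rotation. Conversely, an occurrence
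contains $\$$ and no $\#$, so it lies within $WC$ and contains the only $\$$ of
$C$. Having length $m$, it also covers $W[e]$. In a rotation, each letter is
determined by its offset from $\$$, which forces $W[e]=B_t[e]$.

Let $Z$ consist of the deterministic program, the index $g$, the strings
$W_1,\dots,W_{g-1}$, the hidden locations, and the letters of $P$ outside them.
Let $X$ be the state that reads $W[1]$. Let $Y$ be the state that reads the
letter after $W$, unless a hidden block is probed between these two states, in
which case $Y=\bot$. Then $X$ is a function of $Z$ and the hidden blocks, and
$Y$ is a function of $(Z,X,W)$.

We define a randomised guess $\Phi$ for $W[e]$ from $(Z,X,t,B_t,e,Y)$. Sample
the other hidden blocks from their conditional distribution given
$(Z,X,t,B_t)$, and complete the run from $Y$. Output $B_t[e]$ if it accepts,
and $1-B_t[e]$ otherwise. If $Y=\bot$ or the conditional distribution is
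undefined, output $0$. Given $(Z,X,t,B_t)$, the other hidden blocks are
independent of $(e,W)$, so resampling them preserves the joint distribution.
Therefore the event
\[
\mathcal E=\{\Phi=W[e]\ \text{ or }\ Y=\bot\}
\]
has probability at least $2/3$.

\emph{The ideal experiment.}
Generate $(Z,X,t)$ as before, but then replace $B_t$ by a fresh uniform string.
Generate $e$, $W$, $Y$, and $\Phi$ from these data by the same rules. In the
real experiment, the hidden blocks are independent and uniform given $Z$, so
$I(B_t;X\mid Z,t)\le b/\ell=1/K$. By Fact~\ref{fact:pinsker}, the probabilities
of $\mathcal E$ in the two experiments differ by at most $K^{-1/2}$.

In the ideal experiment, $W$ is uniform and independent of $(Z,X,t,e)$. Thus
$(Z,X,W)$ is distributed as in a run on the reference text, with $W=W_g$. Such
a run is independent of $g$ and of the hidden locations. It makes at most $Q/G$
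probes in expectation while processing $W_g$, and each falls in a hidden block
with probability at most $\ell/M$. Hence $\Pr[Y=\bot]\le\ell Q/(MG)$.

Moreover, $B_t$ now consists of $e$ independent random bits followed by
$W(e\dd\ell]$. So $\Phi$ is a randomised function of
$(Z,X,t,e,W(e\dd\ell],Y)$. As $Y$ takes at most $2^{b+1}$ values, the chain
rule gives
\[
I\big(W[e];Y\mid Z,X,t,e,W(e\dd\ell]\big)\le\frac{b+1}{\ell}\le\frac2K .
\]
By Fact~\ref{fact:pinsker}, $\Pr[\Phi=W[e]]\le1/2+K^{-1/2}$.

Combining these bounds, we obtain
\[
\frac23\le\frac12+\frac{2}{\sqrt K}+\frac{\ell Q}{MG}
=\frac7{12}+\frac{\ell Q}{MG}.
\]
Hence $Q\ge MG/(12\ell)=\Omega(nm/b^3)$.
\end{proof}

\end{document}
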